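\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of global existence in critical spaces\\ for barotropic viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider viscous barotropic fluids in $\R^N$, $N\ge2$, with small data in critical Besov spaces. These spaces are built on $L^2$ at low frequencies, and on $L^p$ (density) and $L^{p_1}$ (velocity) at high frequencies. We give a short, self-contained proof of Haspot's global existence and uniqueness theorem. It rests on one product law: the critical hybrid space is an algebra, and the spaces containing the solution are modules over it. With the pressure as unknown, this law bounds the whole nonlinearity at once. The proof covers all admissible exponents with $p\le4$. The original statement also allows some $p>4$, and we show by a counterexample that it is false for those.
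\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous barotropic fluid filling $\R^N$, $N\ge2$, obey
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\A u+\n P(\rho)=\rho f,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\A=\mu\D+(\lambda+\mu)\n\dv$, with constant viscosities such that $\mu>0$ and $\nu:=\lambda+2\mu>0$. The force $f$ is given, and $P$ is smooth on $(0,\infty)$ with $\gamma:=P'(1)>0$. We study perturbations of the state $(1,0)$ and write $q=\rho-1$.

Smooth solutions were constructed locally in time by Nash \cite{Nash}, and globally near equilibrium by Matsumura and Nishida \cite{MN}. Hoff \cite{Hoff} reached discontinuous densities by using the regularity of the effective flux $\nu\dv u-P(\rho)$.

Up to a change of pressure law, \eqref{NS} is invariant under $(\rho,u)\mapsto(\rho,lu)(l^2t,lx)$, and spaces sharing this invariance are called critical. The first global result in critical spaces, built on $L^2$, is due to Danchin \cite{DG}. Charve and Danchin \cite{CD} and Chen, Miao and Zhang \cite{CMZ} allowed the high frequencies to lie in $L^p$, for $2\le p\le\min(4,\frac{2N}{N-2})$ and $p<2N$, through a detailed study of the linearized system. Haspot \cite{H} replaced that study by a change of unknown, the effective velocity, and allowed different exponents for the density and the velocity. The shortest treatment we know is the version of his argument in the survey \cite{DF}, for a single exponent in the range just quoted. The same scheme underlies the recent extensions \cite{GSY,Ad}. In particular, Guo, Song and Yang \cite{GSY} reach $p<6$ in dimension three by changing the low frequency space.

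Our aim is a simpler proof of the main theorem of \cite{H}. Below, $\wt B^{s,t}_{2,p,1}$ is the space of distributions with low frequencies in $B^s_{2,1}$ and high frequencies in $B^t_{p,1}$ (see Section \ref{s2}). We measure the data by
$$\eta=\|q_0\|_{\wt B^{\frac N2-1,\frac Np}_{2,p,1}}+\|u_0\|_{\wt B^{\frac N2-1,\frac N{p_1}-1}_{2,p_1,1}}+\|f\|_{L^1(\R^+;\wt B^{\frac N2-1,\frac N{p_1}-1}_{2,p_1,1})}$$
and look for solutions such that $\inf\rho>0$ and
\begin{equation}\label{class}
\begin{aligned}
q&\in\wt C\big(\R^+;\wt B^{\frac N2-1,\frac Np}_{2,p,1}\big)\cap L^1\big(\R^+;\wt B^{\frac N2+1,\frac Np}_{2,p,1}\big),\\
u&\in\wt C\big(\R^+;\wt B^{\frac N2-1,\frac N{p_1}-1}_{2,p_1,1}+\wt B^{\frac N2-1,\frac Np}_{2,p,1}\big)\cap L^1\big(\R^+;\wt B^{\frac N2+1,\frac Np+1}_{2,p,1}\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{T1}
Assume that
\begin{equation}\label{exp}
1\le p_1\le p\le4,\qquad p<2N,\qquad \frac1{p_1}\le\frac1N+\frac1p.
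\end{equation}
There are $\eta_0,C>0$ such that, if $\eta\le\eta_0$, then \eqref{NS} has a global solution in the class \eqref{class}, with $|q|\le\frac12$ and with norms at most $C\eta$. It is unique in this class if $\frac2N\le\frac1p+\frac1{p_1}$, and also if $f=0$.
\end{theorem}

The bound $p\le4$ cannot be relaxed.

\begin{theorem}\label{T2}
Let $N\ge3$, $4<p<2N$ and $\frac32\le p_1\le p$. For every pressure law with $P'(1)>0$, there are data with $\eta$ arbitrarily small for which \eqref{NS} has no solution in the class \eqref{class}.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{H} assumes $1\le p_1\le p$, $\frac1{p_1}\le\frac1N+\frac1p$, two lower bounds on $\frac1p+\frac1{p_1}$, and $p<\max(4,N)$. In its proof the last condition reads $p<\max(4,2N)$. On either reading $p<2N$, so all these pairs with $p\le4$ are covered by Theorem \ref{T1}.

The remaining pairs, such as $(p,p_1)=(\frac92,3)$ for $N=5$, have $N\ge3$ and $\frac1{p_1}<\frac7{12}$. They fall under Theorem \ref{T2}. Thus the printed statement is false for $p>4$, and we prove it in every other case. The maximum is presumably a slip for a minimum, since the argument of \cite{H} uses $\frac12\le\frac2p$.
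\end{remark}

\begin{remark}
We work on $\R^N$, where the spaces of \cite{H} are defined. Hybrid spaces with two Lebesgue exponents may depend on the dyadic partition of unity. That choice is left open in \cite{H}, and we make the usual one, as in \cite{DF}.
\end{remark}

The key to the proof is the treatment of products. Multiplication by a slowly varying function carries frequencies across the threshold where the Lebesgue exponent changes, so the usual product laws do not apply as they stand. In \cite{H,DF} each nonlinear term is cut into paraproducts and into low and high frequencies, and the pieces are bounded one by one. We show that the leak across the threshold is harmless (Lemma \ref{leak}), and obtain a single product law (Proposition \ref{prod}). The composition and commutator estimates follow from it in a few lines. With the pressure as unknown, the nonlinear estimate is then the one line \eqref{nonlin}. Approximate solutions come from linear problems, so we need no local existence theorem, no continuation criterion and no formula for the Green matrix.

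Several ingredients are borrowed. The effective velocity is Haspot's \cite{H2,H} and goes back to Hoff's flux. The low frequency Lyapunov functional is that of \cite{K,DG}, and a kernel bound for the middle frequencies appears in \cite{CMZ}. Artificial viscosity and Tonelli's method of delayed arguments are classical. The logarithmic step in the uniqueness proof comes from \cite{DU}, and uniqueness for $f=0$ was proved in \cite{DLag} with Lagrangian coordinates. The momentum is used as an unknown in \cite{HZ,GSY}. The interaction behind Theorem \ref{T2} is the known obstacle to going beyond $p=4$; see \cite{GSY}.

Section \ref{s2} sets up the spaces and Section \ref{s3} treats the transport equation. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s4} and \ref{s5}. The product law is proved in the appendix.

\section{Littlewood-Paley theory and Besov spaces}\label{s2}

\subsection{Homogeneous Besov spaces and first properties}

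Fix a smooth, radial, nonincreasing function $\chi$, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$ and
$$z_j=\D_jz=\varphi(2^{-j}D)z,\qquad S_j=\chi(2^{-j}D),\qquad \wt\D_j=\D_{j-1}+\D_j+\D_{j+1}.$$
We only consider distributions with $\|S_jz\|_{L^\infty}\to0$ as $j\to-\infty$. We set
$$|z|_{j,r}=2^{jN/r}\|z_j\|_{L^r},\qquad \|z\|_{B^s_{r,1}}=\sum_{j\in\mathbb Z}2^{j(s-N/r)}|z|_{j,r}.$$
For a space $B$ defined by such a sum, the norm of $\wt L^\infty_T(B)$ is obtained by taking the supremum over $[0,T]$ in each term. Its continuous elements form $\wt C_T(B)$. The analogous space $\wt L^1_T(B)$ is just $L^1_T(B)$. For a sum of spaces, $\wt L^\infty_T(B+B')=\wt L^\infty_T(B)+\wt L^\infty_T(B')$.

The following facts are standard; see \cite[Chapter 2]{BCD} or \cite[Section 2]{DF}.

\begin{proposition}\label{std}
Let $1\le r\le r'\le\infty$.
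\begin{enumerate}
\item One has $|z|_{j,r'}\lesssim|z|_{j,r}$. A smooth homogeneous multiplier of degree $m$ acts on $z_j$ in $L^r$ with norm $O(2^{jm})$, and $|\n z|_{j,r}\approx2^j|z|_{j,r}$.
\item One has $|e^{t\A}z|_{j,r}+|e^{t\D}z|_{j,r}\lesssim e^{-c4^jt}|z|_{j,r}$ for some $c>0$.
\item If $r<\infty$, $g$ is smooth and $g(0)=0$, then $\|g(a)\|_{B^{N/r}_{r,1}}\le C\|a\|_{B^{N/r}_{r,1}}$, where $C$ depends on $a$ only through a bound for $\|a\|_{L^\infty}$. The same holds in $\wt L^\infty_T(B^{N/r}_{r,1})$.
\end{enumerate}
\end{proposition}

\subsection{Hybrid Besov spaces}

The norm of $\wt B^{s,t}_{2,p,1}$ is $\sum_{j\le0}2^{js}\|z_j\|_{L^2}+\sum_{j>0}2^{jt}\|z_j\|_{L^p}$. More generally, for a pair $\mathbf r=(r_-,r_+)$ in $[1,\infty)$, let $r_j=r_-$ if $j\le0$ and $r_j=r_+$ if $j>0$. Put $\bar r=\max(r_-,r_+)$ and
$$\|z\|_{Y_{\mathbf r}}=\sum_j|z|_{j,r_j},\qquad \|z\|_{X_{\mathbf r}}=\sum_j2^{-j}|z|_{j,r_j}.$$
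Then $Y_{\mathbf r}\subset L^\infty$ and $\|\n z\|_{X_{\mathbf r}}\approx\|z\|_{Y_{\mathbf r}}$.

\begin{proposition}\label{prod}
Suppose that $\frac1{\bar r}+\frac1{\bar s}>\frac1N$ and that, for all $j$,
$$0\le\frac1{s_j}-\frac1{r_j}\le\frac1N,\qquad \frac1{s_j}\le\frac1{\bar r}+\frac1{\bar s}.$$
Then $\|ab\|_{X_{\mathbf s}}\lesssim\|a\|_{Y_{\mathbf r}}\|b\|_{X_{\mathbf s}}$. The same holds for the $\wt L^\infty_T$ norms.
\end{proposition}

Until the end of Section \ref{s43} we assume \eqref{exp}. We write $|z|_j$ for $|z|_{j,2}$ if $j\le0$ and for $|z|_{j,p}$ if $j>0$, and we set
$$Y=Y_{(2,p)},\quad X=X_{(2,p)},\quad X_1=X_{(2,p_1)},\quad V=X\cap Y,\quad Z=X_1+V.$$
Thus $Z\subset X$, and the norm of $V$ is $\sum\max(1,2^{-j})|z|_j$. Let $V^+\supset Y$ have norm $\sum\min(1,2^j)|z|_j$. The data are small in $V\times X_1\times L^1(X_1)$, and \eqref{class} reads
$$q\in\wt C(V)\cap L^1(V^+),\qquad u\in\wt C(Z),\qquad \n u\in L^1(Y).$$
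The Cauchy-Schwarz inequality gives
\begin{equation}\label{interp}
\|z\|_Y^2\le\|z\|_V\|z\|_{V^+},\qquad \|z\|_Y^2\lesssim\|z\|_X\|\n z\|_Y.
\end{equation}

We record two more remarks. First, an element $z$ of $\wt L^\infty_T(V)$ or $\wt L^\infty_T(Z)$ is continuous as soon as each block is continuous for the norm $|\cdot|_j$, because $\sum z_j$ then converges uniformly in time. Second,
\begin{equation}\label{loc}
Y\subset H^{s_0}_{loc},\qquad X\subset H^{s_0-1}_{loc},\qquad s_0=\frac N{\max(2,p)}>\frac12.
\end{equation}
So a product in $Y\cdot X$ is a product in $H^{1/2}_{loc}\cdot H^{-1/2}_{loc}$, and depends continuously on its factors in these spaces. In particular, the Leibniz and chain rules used below follow by regularization.

\begin{corollary}\label{module}
For $B\in\{X,X_1,Y,V,Z\}$ one has $\|ab\|_B\lesssim\|a\|_Y\|b\|_B$. If $g$ is smooth, $g(0)=0$ and $\|a\|_Y\le1$, then $\|g(a)\|_Y\lesssim\|a\|_Y$ and $\|g(a)\|_V\lesssim\|a\|_V$. The same holds for the $\wt L^\infty_T$ norms.
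\end{corollary}

\begin{proof}
Take $\mathbf r=(2,p)$ and $\mathbf s=(2,p_1)$. Then $\frac1{\bar r}+\frac1{\bar s}\ge\frac2{\max(2,p)}$, which is at least $\frac12$ and larger than $\frac1N$. If $p_1<2$, we also have $\frac1{p_1}\le\frac1{\bar r}+\frac12$ by \eqref{exp}. So Proposition \ref{prod} applies and gives the case $B=X_1$. The choice $p_1=p$ gives $B=X$. The Leibniz rule gives $B=Y$, and $V$ and $Z$ follow.

For the composition, let $r=\max(2,p)$. Join $\mathbf r^0=(r,r)$ to $\mathbf r^N=(2,p)$ by pairs $\mathbf r^i$ whose reciprocals are in arithmetic progression. All the exponents lie between $2$ and $p$, so Proposition \ref{prod} applies to $(\mathbf r^i,\mathbf r^{i+1})$. Since $\n g(a)=g'(a)\n a$,
$$\|g(a)\|_{Y_{\mathbf r^{i+1}}}\lesssim\big(|g'(0)|+\|g'(a)-g'(0)\|_{Y_{\mathbf r^i}}\big)\|a\|_Y.$$
The bound in $Y$ follows, for all $g$, by induction on $i$, the case $i=0$ being Proposition \ref{std}. For the bound in $V$, write $g(a)=g'(0)a+a\tilde g(a)$ with $\tilde g(0)=0$.
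\end{proof}

\section{The mass conservation equation}\label{s3}

For $0\le\e\le1$ we write $\p_t^\e=\p_t-\e\D$. Since $e^{\e t\D}$ is a contraction of every $L^r$, the added viscosity will not affect the constants. We denote by $|z|_j^{(m)}$ the norm of $|z|_j$ in $L^m(0,T)$.

\begin{proposition}\label{transport}
Let $\alpha>0$, $v\in L^2_T(Y)$ and $\n v\in L^1_T(Y)$. If $\pi\in L^\infty_T(Y)$ solves $\p_t^\e\pi+v\cdot\n\pi+\alpha\pi=H$, then for $j\ge2$
$$|\pi|_j^{(\infty)}+\alpha|\pi|_j^{(1)}\le2\big(|\pi(0)|_j+|H|_j^{(1)}+e_j\big),$$
where $\sum_{j\ge2}e_j\lesssim\|\n v\|_{L^1_T(Y)}\|\pi\|_{L^\infty_T(Y)}$.
\end{proposition}

\begin{proof}
We have $\p_t^\e\pi_j+S_{j-4}v\cdot\n\pi_j+\alpha\pi_j=H_j-R_j$, where
$$R_j=[\D_j,S_{j-4}v]\cdot\n\wt\D_j\pi+\sum_{k\ge j-4}\D_j(v_k\cdot\n\pi).$$
Multiply by $|\pi_j|^{p-2}\pi_j$ (regularized if $p<2$) and integrate. This gives the stated inequality with
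$$e_j=\int_0^T\big(2^{jN/p}\|R_j\|_{L^p}+\|\dv S_{j-4}v\|_{L^\infty}|\pi|_j\big)dt.$$
By the mean value theorem, the commutator has $L^p$ norm $\lesssim\|\n v\|_{L^\infty}\|\wt\D_j\pi\|_{L^p}$. For the other part of $R_j$, Corollary \ref{module} gives
$$\sum_k\sum_{j\le k+4}|v_k\cdot\n\pi|_j\le\sum_k2^{k+4}\|v_k\cdot\n\pi\|_X\lesssim\sum_k2^k\|v_k\|_Y\|\pi\|_Y\lesssim\|\n v\|_Y\|\pi\|_Y.\qedhere$$
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{s4}

\subsection{Strategy of the proof}

We take $\pi=P(\rho)-P(1)$ as unknown. As long as $\pi$ is small, $q=Q(\pi)$ with $Q$ smooth, $Q(0)=0$ and $Q'(0)=1/\gamma$. Then \eqref{NS} becomes, for $U=(\pi,u)$,
\begin{equation}\label{sys}
\begin{cases}
\p_t\pi+u\cdot\n\pi+\gamma\dv u=\mathcal F(U),\\
\p_tu-\A u+\n\pi=f+\mathcal G(U),
\end{cases}
\end{equation}
where
$$\mathcal F(U)=g_1(\pi)\dv u,\qquad \mathcal G(U)=-u\cdot\n u+g_2(\pi)(\A u-\n\pi).$$
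The functions $g_1=\gamma-\rho P'(\rho)$ and $g_2=\rho^{-1}-1$ vanish at $\pi=0$. We extend $Q,g_1,g_2$ smoothly to $\R$. By Corollary \ref{module}, $\|\pi_0\|_V\lesssim\eta$.

The combination $\A u-\n\pi$ is the same in the linear and the nonlinear part, so we include it in the norm:
\begin{align*}
\|U\|_{E_T}={}&\|\pi\|_{\wt L^\infty_T(V)}+\|\pi\|_{L^1_T(V^+)}+\|u\|_{\wt L^\infty_T(Z)}+\|\n u\|_{L^1_T(Y)}\\
&+\|\A u-\n\pi\|_{L^1_T(X_1+Y)}.
\end{align*}
By \eqref{interp}, this norm controls $\|U\|_{L^2_T(Y)}$. If $\|\pi\|_V\le1$, Corollary \ref{module} gives
\begin{equation}\label{nonlin}
\|\mathcal F(U)\|_V+\|\mathcal G(U)\|_Z\lesssim(\|\pi\|_V+\|u\|_Z)\|\n u\|_Y+\|\pi\|_V\|\A u-\n\pi\|_{X_1+Y}.
\end{equation}
Hence $\|(\mathcal F,\mathcal G)(U)\|_{L^1_T(V\times Z)}\le C_1\|U\|_{E_T}^2$ when $\|U\|_{E_T}\le1$. It remains to prove the matching linear estimate.

\subsection{A linear model with convection}

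Consider
\begin{equation}\label{lin}
\begin{cases}
\p_t^\e\pi+v\cdot\n\pi+\gamma\dv u=F,\\
\p_t^\e u-\A u+\n\pi=G,
\end{cases}
\qquad U(0)=U_0.
\end{equation}

\begin{proposition}\label{linear}
There are $c_0,C_0>0$, independent of $\e\in(0,1]$ and $T<\infty$, such that the following holds. If $\|v\|_{L^2_T(Y)}+\|\n v\|_{L^1_T(Y)}\le c_0$, $U_0\in V\times Z$ and $(F,G)\in L^1_T(V\times Z)$, then \eqref{lin} has a unique solution in $E_T$, and
\begin{equation}\label{linest}
\|U\|_{E_T}\le C_0\big(\|U_0\|_{V\times Z}+\|(F,G)\|_{L^1_T(V\times Z)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: removing the exponent $p_1$.} Let $u_0'$ and $G'$ be the $X_1$ components of $u_0$ and $G$. As $S_0$ maps $X_1$ into $V$, we may assume that their spectra lie in $|\xi|\ge\frac34$. Solve $\p_t^\e u'-\A u'=G'$ with $u'(0)=u_0'$. By Proposition \ref{std},
$$\|u'\|_{\wt L^\infty_T(X_1)}+\|\n^2u'\|_{L^1_T(X_1)}\lesssim\|u_0'\|_{X_1}+\|G'\|_{L^1_T(X_1)}.$$
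The left side controls $\|(0,u')\|_{E_T}$ and $\|\dv u'\|_{L^1_T(V)}$. Replacing $u$ by $u-u'$ and $F$ by $F-\gamma\dv u'$, we may therefore assume that $U_0\in V$ and $(F,G)\in L^1_T(V)$.

\emph{Step 2: high frequencies.} For $j\ge2$ introduce the effective velocity $w_j=u_j-\nu^{-1}\n\D^{-1}\pi_j$. It satisfies
$$\A w_j=\A u_j-\n\pi_j,\qquad \dv u_j=\dv w_j+\nu^{-1}\pi_j,$$
$$\p_t^\e w_j-\A w_j=G_j-\nu^{-1}\n\D^{-1}\D_j(F-v\cdot\n\pi-\gamma\dv u).$$
Apply Proposition \ref{std} to the last equation. Apply Proposition \ref{transport} to $\pi$ with $\alpha=\gamma/\nu$, so that $H_j=F_j-\gamma\dv w_j$. The sum of the two estimates is
\begin{align*}
|U|_j^{(\infty)}+|\pi|_j^{(1)}+4^j|w|_j^{(1)}\lesssim{}&|U_0|_j+|(F,G)|_j^{(1)}+2^{-j}|v\cdot\n\pi|_j^{(1)}+e_j\\
&+2^j|w|_j^{(1)}+2^{-j}|\pi|_j^{(1)}.
\end{align*}
Fix $j_0\ge1$ so large that the second line is absorbed by the left side for all $j>j_0$.

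\emph{Step 3: the other frequencies.} Let $L(\xi)$ be the symbol of the system with $\e=0$ and $v=0$. Consider a solution $(a,b)\in\mathbb C\times\mathbb C^N$ of $(a,b)'=L(\xi)(a,b)$, and put $I=\mathrm{Re}(ia\,\xi\cdot\bar b)$. Then
$$(\gamma^{-1}|a|^2+|b|^2)'\le-2\min(\mu,\nu)|\xi|^2|b|^2,\qquad I'=-|\xi|^2|a|^2+\gamma|\xi\cdot b|^2-\nu|\xi|^2I.$$
Let $|\xi|\le2^{j_0+3}$. For small $\kappa>0$, the quantity $\gamma^{-1}|a|^2+|b|^2+\kappa I$ is comparable to $|a|^2+|b|^2$ and decays at a rate $c|\xi|^2$. Therefore $|e^{tL(\xi)}|\lesssim e^{-c|\xi|^2t}$, for a new $c>0$.

If also $|\xi|\ge\frac12$, differentiating in $\xi$ and using Duhamel's formula gives $|\p_\xi^\beta e^{tL(\xi)}|\lesssim(1+t)^{|\beta|}e^{-ct/4}$. So for $1\le j\le j_0$ the kernel of $e^{tL(D)}\wt\D_j$ decays exponentially in $L^1$. For $j\le0$ we use Plancherel's theorem instead. In both cases
$$|U|_j^{(\infty)}+4^j|U|_j^{(1)}\lesssim|U_0|_j+|(F,G)|_j^{(1)}+|v\cdot\n\pi|_j^{(1)}\qquad(j\le j_0).$$

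\emph{Step 4: summation.} Multiply the last inequality by $2^{-j}$, sum over $j\le j_0$, and add the inequalities of Step 2 for $j>j_0$. We find
$$\|U\|_{E_T}\lesssim\|U_0\|_V+\|(F,G)\|_{L^1_T(V)}+\|v\cdot\n\pi\|_{L^1_T(X)}+\sum_{j>j_0}e_j.$$
Since $\|v\cdot\n\pi\|_X\lesssim\|v\|_Y\|\pi\|_Y$, the last two terms are $\lesssim c_0\|U\|_{E_T}$. For small $c_0$ this proves \eqref{linest} for every solution in $E_T$, and hence uniqueness.

\emph{Step 5: solvability.} If $v=0$, define the blocks $U_j$ by Duhamel's formula. Steps 2 and 3 apply to them with $e_j=0$, and show that their sum is a solution in $E_T$, continuous with values in $V\times Z$. The heat equation $\p_t^\e\pi=F-\gamma\dv u$ then bounds $\|\n\pi\|_{L^2_T(V)}$ by $C_\e$ times the right side of \eqref{linest}.

For general $v$, we have $\|v\cdot\n\pi\|_{L^1(V)}\lesssim\|v\|_{L^2(Y)}\|\n\pi\|_{L^2(V)}$. Treating $v\cdot\n\pi$ as a source, we can thus solve \eqref{lin} by contraction on any interval where $\|v\|_{L^2(Y)}$ is small in terms of $\e$. Finitely many such intervals cover $[0,T]$.
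\end{proof}

\subsection{Proof of the existence}\label{s43}

\subsubsection*{Construction of approximate solutions and uniform bounds}

Let $\tau_\e z(t)=z(t-\e)$ for $t\ge\e$, and $\tau_\e z(t)=0$ for $t<\e$. We define $U^\e$ as the solution of \eqref{lin} with $U_0=(\pi_0,u_0)$ and
$$v=\tau_\e u^\e,\qquad F=\tau_\e\mathcal F(U^\e),\qquad G=f+\tau_\e\mathcal G(U^\e).$$
Once $U^\e$ is known on $[0,T]$, this is a linear problem on $[0,T+\e]$. Put
$$M=2C_0\big(\|U_0\|_{V\times Z}+\|f\|_{L^1(Z)}\big)\lesssim\eta.$$
If $\eta$ is small and $\|U^\e\|_{E_T}\le M$, then Proposition \ref{linear} and \eqref{nonlin} extend $U^\e$ to $[0,T+\e]$, with
$$\|U^\e\|_{E_{T+\e}}\le\tfrac12M+C_0C_1M^2\le M.$$
By induction, starting from $[0,\e]$, the solution $U^\e$ is global and $\|U^\e\|_{E_T}\le M$ for all $T$.

\subsubsection*{Compactness arguments}

Fix $T$. By \eqref{loc}, $\pi^\e$ is bounded in $L^\infty_T(H^{s_0}_{loc})$ and $u^\e$ in $L^2_T(H^{s_0}_{loc})\cap L^1_T(H^{s_0+1}_{loc})$. By the equations and Corollary \ref{module}, $\p_t\pi^\e$ is bounded in $L^2_T(H^{s_0-2}_{loc})$ and $\p_tu^\e$ in $L^1_T(H^{s_0-1}_{loc})$.

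We use the Aubin-Lions-Simon lemma \cite[Corollary 4]{S}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact, and let a family be bounded in $L^m_T(B_0)$. It is relatively compact in $L^m_T(B)$ if $m<\infty$ and its time derivatives are bounded in $L^1_T(B_1)$. It is relatively compact in $C_T(B)$ if $m=\infty$ and they are bounded in $L^2_T(B_1)$. As $s_0>\frac12$, there is a sequence $\e\to0$ along which, for all $T$,
$$\pi^\e\to\pi\ \text{ in }C_T(H^{1/2}_{loc}),\qquad u^\e\to u\ \text{ in }L^2_T(H^{1/2}_{loc})\cap L^1_T(H^{3/2}_{loc}).$$
By interpolation between $L^2_{loc}$ and $H^{s_0}_{loc}$, also $g_i(\pi^\e)\to g_i(\pi)$ in $L^\infty_T(H^{1/2}_{loc})$. Each nonlinear term is now the product of a factor converging in $H^{1/2}_{loc}$ and a factor converging in $H^{-1/2}_{loc}$, with conjugate time exponents. The delay disappears by continuity of translations in $L^1$ and $L^2$. Hence $U=(\pi,u)$ solves \eqref{sys} with the given data.

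Extract weak limits of the two components of $u^\e$ in $\wt L^\infty(X_1)+\wt L^\infty(V)$, and apply Fatou's lemma to the blocks. This bounds the first four terms of $\|U\|_{E_\infty}$ by $M$.

Finally, write $q=Q(\pi)=\pi/\gamma+\pi g(\pi)$ with $g(0)=0$. By Corollary \ref{module} and \eqref{interp}, $\pi g(\pi)$ is $O(M^2)$ in $\wt L^\infty(V)\cap L^1(Y)$. So $q$ is $O(M)$ in $\wt L^\infty(V)\cap L^1(V^+)$, and $|q|\le\frac12$ for small $\eta$. The pair $(1+q,u)$ solves \eqref{NS}. Since $\p_tq$ and $\p_tu$ lie in $L^1_{loc}(X)$, the blocks are continuous in time, and \eqref{class} follows.

\subsection{Proof of the uniqueness}

In this subsection $2\le r<2N$ and $\B^\sigma=B^{N/r+\sigma}_{r,1}$. We use Bony's decomposition $ab=T_ab+T_ba+R(a,b)$, where $T_ab=\sum_jS_{j-1}a\,b_j$, together with the following standard facts \cite[Section 2]{DF}.
\begin{itemize}
\item If $\sigma+\sigma'\le0$, then $T$ maps $\B^\sigma\times\B^{\sigma'}$ into $\B^{\sigma+\sigma'}$ when $\sigma\le0$, and $R$ does so when $\sigma+\sigma'\ge-1$. In particular $\B^0$ and $\B^{-1}$ are modules over $\B^0$.
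\item If $\p_ta+v\cdot\n a=H$ and $a(0)=0$, then $\|a\|_{L^\infty_t(\B^{-1})}\le e^{C\|\n v\|_{L^1_t(\B^0)}}\|H\|_{L^1_t(\B^{-1})}$.
\end{itemize}

\begin{proposition}\label{uniq}
Let $1\le s\le r$ and $f=f'+f''$, with $f'\in L^1_T(B^{N/s-1}_{s,1})$ and $f''\in L^1_T(\B^{-1}\cap\B^0)$. Assume that $\frac1r+\frac1s\ge\frac2N$ or that $f'=0$. Let $(q_i,u_i)$, $i=1,2$, solve \eqref{NS} with the same data, with $\inf\rho_i>0$ and
$$q_i\in C_T(\B^{-1}\cap\B^0),\qquad u_i\in C_T(\B^{-1})\cap L^1_T(\B^1).$$
If $\|q_1\|_{L^\infty_T(\B^0)}$ is small enough, in terms of $N,r,\mu,\lambda$, the two solutions coincide.
\end{proposition}

The uniqueness in Theorem \ref{T1} is the case $r=\max(2,p)$, $s=p_1$, $f''=S_2f$. Note that $\frac1r+\frac1s>1\ge\frac2N$ when $p<2$.

\begin{proof}
By continuity, it is enough to prove equality for a short time. Let $m=\rho u$, and let $\delta$ denote the second solution minus the first. For $t\le1$ put
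$$\|z\|_*=\|z\|_{L^1_t(\B^0)}+\|z\|_{L^2_t(\B^{-1})},\qquad d(t)=\|\delta u\|_*<\infty.$$
Below, $K$ may depend on the two solutions, and $o(1)$ tends to $0$ with $t$. The equations give $\p_tu_2\in L^1_T(\B^{-1})$. From $\p_t\delta q=-\dv\delta m$ and $\delta m=\rho_1\delta u+\delta q\,u_2$, the transport estimate and Gronwall's lemma give
\begin{equation}\label{dq}
\|\delta q\|_{L^\infty_t(\B^{-1})}+\|\delta m\|_{L^2_t(\B^{-1})}\le Kd(t).
\end{equation}

We remove the roughest part of $\delta m$ by setting
$$z=\delta m-T_{u_2}\delta q=\delta u+k,\qquad k=q_1\delta u+T_{\delta q}u_2+R(\delta q,u_2).$$
The momentum equation becomes $\p_tz-\A z=-\A k+h+\delta q\,f$, with $z(0)=0$ and
$$h=-T_{\p_tu_2}\delta q+T_{u_2}\dv\delta m-\dv(\delta m\otimes u_2+m_1\otimes\delta u)-\n\delta P.$$
By \eqref{dq} and the rules above,
$$\|k\|_*\le\big(C\|q_1\|_{L^\infty_T(\B^0)}+o(1)\big)d(t),\qquad \|h\|_{L^1_t(\B^{-2})}+\|\delta q\,f''\|_{L^1_t(\B^{-1})}\le o(1)\,d(t).$$
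Proposition \ref{std} gives $\|z\|_*\lesssim\|\p_tz-\A z\|_{L^1_t(\B^{-2}+\B^{-1})}$. So for small $t$,
\begin{equation}\label{dt}
d(t)\lesssim\|\delta q\,f'\|_{L^1_t(\B^{-2}+\B^{-1})}.
\end{equation}
If $f'=0$, the proof is complete.

Otherwise let $\beta=\|f'\|_{B^{N/s-1}_{s,1}}\in L^1(0,T)$. We have
$$\|\delta q\,f'\|_{\B^{-1}}\le K\beta,\qquad \sup_j4^{-j}|\delta q\,f'|_{j,r}\lesssim\beta\|\delta q\|_{\B^{-1}}.$$
Only the remainder in the second bound needs comment. Let $\frac1\omega=\min(1,\frac1r+\frac1s)$, so that $\frac N\omega\ge2$. For $|i-l|\le1$ and $i\ge j-3$, the inequalities of Bernstein and H\"older give
$$4^{-j}|\delta q_i\,f'_l|_{j,r}\lesssim2^{(j-i)(N/\omega-2)}\,2^{-i}|\delta q|_{i,r}\,2^{-l}|f'|_{l,s},$$
which we sum over $i$ and $l$.

Now use the second bound for $j\le n$ and the first for $j>n$, where $n\ge1$. By \eqref{dq} and \eqref{dt}, $d(t)\le K\int_0^t\beta\,(nd+2^{-n})$. Gronwall's lemma yields $d(t)\le2^{-n}\exp(Kn\int_0^t\beta)$. Letting $n\to\infty$, we get $d(t)=0$ as long as $K\int_0^t\beta<\log2$. Then $\delta q=0$ by \eqref{dq}.
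\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s5}

We build a solution whose quadratic part has low frequencies outside $L^2$. Let $x_k=2^k(1,0,\dots,0)$ and $c_k=\theta k^{-1/4}$ for $k\ge1$, with $\theta>0$ small. For a Schwartz function $\phi$ and $i=1,2$, put
$$[\phi]_i=\sum_kc_k^i\,\phi(\cdot-x_k).$$
The rapid decay of $\phi$ gives three properties, for every integer $M$.
\begin{enumerate}
\item $[\phi]_i$ is $O(\theta^i)$ in $W^{M,s}$ for all $s>4/i$.
\item $[\phi]_1[\phi']_1-[\phi\phi']_2$ is $O(\theta^2)$ in $W^{M,1}$.
\item $[\phi]_2\in L^2$ only if $\phi=0$. Indeed $\sum c_k^4=\infty$, and $[\phi]_2=c_k^2\phi(\cdot-x_k)+O(2^{-k})$ on the ball of any fixed radius around $x_k$.
\end{enumerate}

In the variables $(q,m)$, system \eqref{NS} reads
$$\p_tq+\dv m=0,\qquad \p_tm-\A m+\gamma\n q=\mathcal N(q,m)+\rho f,$$
where $\mathcal N=-\dv(m\otimes m/\rho)-\A(qm/\rho)-\n(P(\rho)-\gamma q)$. Let $\mathcal N_2$ be the quadratic part of $\mathcal N$.

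Choose $\psi$ with $\hat\psi$ smooth, even, nonnegative, and positive exactly for $4<|\xi|<6$. Then $\D_j\psi=0$ for $j\le0$, while $\D_0(\psi^2)\ne0$. Let $(a_1,b_1)$ solve the linear system with data $(\psi,0)$ and no source. Let $(a_2,b_2)$ solve it with zero data and source $\mathcal N_2(a_1,b_1)$ in the second equation. These four functions are smooth in $t\in[0,1]$ with values in the Schwartz class. Put
$$q=[a_1]_1+[a_2]_2,\qquad m=[b_1]_1+[b_2]_2.$$
The mass equation holds exactly. So does the momentum equation on $[0,1]$, if we define
$$\rho f=[\mathcal N_2(a_1,b_1)]_2-\mathcal N(q,m).$$
We set $f=0$ for $t>1$.

The right side consists of cross terms as in (2), and of terms of order at least three, which are controlled in $L^{3/2}$ by (1). Hence $f$ is $O(\theta^2)$ in $L^\infty(0,1;W^{M,3/2})$ for all $M$, and therefore in $L^1(B^{2N/3-1}_{3/2,1})$. As $q_0=[\psi]_1$ and $u_0=0$, we obtain $\eta=O(\theta)$. In the same way,
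$$u=m/\rho=[b_1]_1+[b_2-a_1b_1]_2+\text{a term in }W^{M,3/2}\text{ for all }M.$$

The terms $[a_1]_1$ and $[b_1]_1$ lie in $L^p$ and have spectrum in an annulus. The other terms lie in $W^{M,p/2}$, which embeds in $B^{N/p-1}_{p,1}\cap B^{N/p+1}_{p,1}$ for large $M$ because $p<2N$. So Proposition \ref{uniq} applies with $r=p$ and $s=\frac32$. Any solution in the class \eqref{class} must therefore equal $(q,u)$ on $[0,1]$.

For such a solution, $\D_0q(t)$ and $\D_0u(t)$ lie in $L^2$. By (3), $\D_0a_2=0$ and $\D_0b_2=\D_0(a_1b_1)$ on $[0,1]$. Since $\p_ta_2+\dv b_2=0$, it follows that $\D_0\dv(a_1b_1)=0$. Differentiate at $t=0$, where $b_1=0$ and $\p_tb_1=-\gamma\n\psi$. This gives $\D\D_0(\psi^2)=0$, a contradiction.\qed

\section{Appendix}

We prove Proposition \ref{prod}. The next lemma says that, up to a very small error, the $j$th block of $ab$ depends only on the $j$th block of $b$ when $a$ varies slowly. Neighbouring blocks, which may lie in another Lebesgue space, enter only through the error.

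\begin{lemma}\label{leak}
Let $\frac1s=\frac1\sigma+\frac1{\sigma'}=\frac1\omega+\frac1{\omega'}$, all exponents being in $[1,\infty]$. For $k\le j-5$,
$$\|\D_j(a_kb)\|_{L^s}\lesssim\|a_k\|_{L^\sigma}\|b_j\|_{L^{\sigma'}}+2^{N(k-j)}\|a_k\|_{L^\omega}\|\wt\D_jb\|_{L^{\omega'}}.$$
\end{lemma}

\begin{proof}
Let $\phi$ be the radial profile of $\varphi$, extended by zero to $\R$. It is first nondecreasing and then nonincreasing. So each point $y$ is the endpoint of a half-line on which $0\le\phi\le\phi(y)$. On a half-line, the Landau-Kolmogorov inequality \cite[Chapter 2]{DL} reads
$$\|\phi^{(n)}\|_{L^\infty}\le C_M\|\phi\|_{L^\infty}^{1-n/M}\|\phi^{(M)}\|_{L^\infty}^{n/M}\qquad(0<n<M).$$
Taking $M$ large, we deduce that
\begin{equation}\label{flat}
|\p^\alpha\varphi|\le C_{\alpha,\theta}\,\varphi^{1-\theta}\qquad\text{for all $\alpha$ and all }\theta\in(0,1).
\end{equation}

By scaling we may take $j=0$. Put $\delta=2^k$. Replacing $b$ by $\wt\D_0b$ changes neither $\D_0(a_kb)$ nor $b_0$, and we do so. Expand $a_k$ by Taylor's formula inside the convolution defining $\D_0$:
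$$\D_0(a_kb)=\sum_{|\alpha|<N}\frac{(-i)^{|\alpha|}}{\alpha!}\,\p^\alpha a_k\,(\p^\alpha\varphi)(D)b+R,\qquad \|R\|_{L^s}\lesssim\delta^N\|a_k\|_{L^\omega}\|b\|_{L^{\omega'}}.$$
The term $\alpha=0$ is $a_kb_0$. For $\alpha\ne0$, write
$$(\p^\alpha\varphi)(D)b=m(D)b_0+\delta^Nm(D)b,\qquad m=\frac{\p^\alpha\varphi}{\varphi+\delta^N}.$$
A derivative of $m$ of order at most $N+1$ is a combination of products of at most $N+2$ factors $\p^\beta\varphi/(\varphi+\delta^N)$. By \eqref{flat} with $\theta=\frac1{N(N+2)}$, each such product is $O(\delta^{-1})$. Since $m$ is supported in a fixed annulus, the kernel of $m(D)$ is $O(\delta^{-1})$ in $L^1$. This loss is offset by the factor $\delta$ in Bernstein's inequality for $\p^\alpha a_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
Put $\alpha_k=|a|_{k,r_k}$ and $\beta_l=2^{-l}|b|_{l,s_l}$. Let $\tilde\alpha_j=\alpha_{j-1}+\alpha_j+\alpha_{j+1}$, and define $\tilde\beta_j$ likewise. Bernstein's inequality gives
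$$\|a_k\|_{L^\sigma}\lesssim2^{-kN/\sigma}\alpha_k\quad(\sigma\ge r_k),\qquad \|b_l\|_{L^\sigma}\lesssim2^{l(1-N/\sigma)}\beta_l\quad(\sigma\ge s_l).$$
Fix $j$ and let $s=s_j$. By localization of the spectra,
$$\D_j(ab)=\sum_{k\le j-5}\D_j(a_kb)+\sum_{l\le j-5}\D_j(b_la)+\sum_{\substack{k,l\ge j-4\\|k-l|\le6}}\D_j(a_kb_l).$$

In the first sum, apply Lemma \ref{leak} with $\sigma'=s$ and $\omega'=\bar s$. Then $\sigma=\infty$ and $\omega\ge\bar r$ by hypothesis, so
$$2^{-j}|a_kb|_{j,s}\lesssim\alpha_k\beta_j+2^{(k-j)(N-N/\omega)}\alpha_k\tilde\beta_j\lesssim\alpha_k\tilde\beta_j.$$

In the second sum, exchange the roles of $a$ and $b$, and take $\sigma'=r_j$ and $\omega'=\bar r$. The hypotheses give $\sigma,\omega\ge\bar s$ and $\sigma\ge N$, so
$$2^{-j}|b_la|_{j,s}\lesssim2^{(l-j)(1-N/\sigma)}\beta_l\alpha_j+2^{(l-j)(N+1-N/\omega)}\beta_l\tilde\alpha_j\lesssim\beta_l\tilde\alpha_j.$$

In the third sum, let $\frac1\omega=\min(1,\frac1{\bar r}+\frac1{\bar s})$. Then $\omega\le s$ and $\kappa=\frac N\omega-1>0$. The inequalities of Bernstein and H\"older give
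$$2^{-j}|a_kb_l|_{j,s}\lesssim2^{j\kappa}\|a_kb_l\|_{L^\omega}\lesssim2^{\kappa(j-k)}\alpha_k\beta_l.$$

Summing the three bounds over $j,k,l$ gives $\|ab\|_{X_{\mathbf s}}\lesssim\sum_k\alpha_k\sum_l\beta_l$. For the $\wt L^\infty_T$ norms, replace $\alpha_k$ and $\beta_l$ by their suprema in time.
\end{proof}

\begin{remark}
Suppose that $\frac1p$ and $\frac1{p_1}$ are within $\frac1N$ of $\frac12$, as in \cite{CD,CMZ,DF}. Then the factor $2^{N(k-j)}$ in Lemma \ref{leak} may be weakened to $2^{k-j}$ without affecting Corollary \ref{module}. In that range the lemma reduces to the usual first order commutator estimate, and \eqref{flat} is not needed.
\end{remark}

\end{document}
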